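\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\Nb}{\overline N}
\newcommand{\db}{\bar\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Poles and non-real zeros of derivatives\\ of real meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a sharp real version of Gol'dberg's conjecture. If $f$ is a real
transcendental meromorphic function and $k\geq 3$, then, up to an error
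$o(T(r,f))$, each distinct pole of $f$ in the closed upper half-plane accounts
for $\lfloor (k-1)/2\rfloor$ conjugate pairs of non-real zeros of $f^{(k)}$.
This number is best possible for every $k$. Nothing is assumed about the
growth, the zeros or the poles of $f$. On the way we obtain a local form of
Gol'dberg's inequality for arbitrary meromorphic functions, and with it a short
proof of Yamanoi's theorem. Rational functions are treated as well.
\end{abstract}

\section{Introduction and results}

We begin with a theorem of Yamanoi~\cite{ya}, which confirmed a conjecture of
Gol'dberg. We use the standard notation of Nevanlinna theory~\cite{hay}, and
functions are meromorphic in the plane when no other domain is named.

\begin{thmA}\label{A}
Let $f$ be a transcendental meromorphic function and $k\geq2$. Then
$$(k-1)\Nb(r,f)\leq N(r,1/f^{(k)})+o(T(r,f))$$
as $r\to\infty$ outside a set of logarithmic density zero.
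\end{thmA}

Frank and Weissenborn~\cite{fw} had treated functions with simple poles.
Langley~\cite{la03} had shown that $f^{(k)}$ has infinitely many zeros if $f$
has finite order and infinitely many poles.

Call $f$ real if its finite values on $\R$ are real. For such functions some
theorems on zeros of derivatives stay true when the real zeros are ignored.
Bergweiler, Eremenko and Langley \cite[Corollary~6]{bel} sharpened a theorem of
Hayman in this way.

\begin{thmA}\label{B}
If $g$ is real, transcendental and meromorphic, $n\geq3$ and
$c\in\R\setminus\{0\}$, then $g^ng'-c$ has infinitely many non-real zeros.
\end{thmA}

We ask how much of Theorem~\ref{A} survives when only non-real zeros are
counted. For $k=2$ nothing does, since the second derivative of $\tan z$ has
only real zeros. We shall see that this is the only exceptional order.

Non-real zeros of derivatives have been studied at length, for entire functions
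in connection with Wiman's conjecture \cite{bel03,ss} and for functions with
poles in \cite{hsw,hin,la14,la21}. These papers restrict the zeros or poles of
$f$, or the zeros of several derivatives at once. For example, Langley
\cite{la14} proved that if a real transcendental $f$ maps the upper half-plane
$H$ into itself, then $f^{(k)}$ has infinitely many non-real zeros for each
$k\geq3$. No restriction of this kind is made here.

Zeros are counted with multiplicity unless we say otherwise. We first give the
result for rational functions. For $k=2$ it is closely related to Klein's
formula for the real inflection points of a plane curve~\cite{kl}.

\begin{thm}\label{rat}
Let $f$ be a real rational function with $d\geq1$ distinct poles in the closed
upper half-plane $\overline H$, and let $k\geq2$. Then $f^{(k)}$ has at least
$2\lfloor k/2\rfloor(d-1)$ non-real zeros.
\end{thm}

Let $\Nb_+(r,f)$ be the counting function of the distinct poles of $f$ in
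$\overline H$, and let $N_{NR}$ count non-real points only. Throughout this
section
$$s=\lfloor (k-1)/2\rfloor .$$
The following theorem is our main result.

\begin{thm}\label{main}
Let $f$ be a real transcendental meromorphic function and $k\geq3$. Then
$$2s\,\Nb_+(r,f)\leq N_{NR}(r,1/f^{(k)})+o(T(r,f))$$
as $r\to\infty$ outside a set of logarithmic density zero.
\end{thm}

For every $k$ equality holds for $\tan z$, and also for a function with no real
poles. The error term cannot be replaced by $O(\log r)$. These examples are in
Section~\ref{ex}. Since $\Nb\leq2\Nb_+$, and $\Nb=\Nb_+$ when all poles are
real, we obtain the following.

\begin{cor}\label{gold}
Under the hypotheses of Theorem~\ref{main} we have
$$\Nb(r,f)\leq N_{NR}(r,1/f^{(k)})+o(T(r,f))$$
outside a set of logarithmic density zero. If $k$ is odd and all poles of $f$
are real, then Theorem~\ref{A} holds with $N_{NR}$ in place of $N$.
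\end{cor}

Theorem~\ref{main} also gives a real form of Hayman's inequality
\cite[Theorem~3.5]{hay}. Here $N_{k+2}$ counts each zero at most $k+2$ times.

\begin{cor}\label{hayman}
Let $f$ be a real transcendental meromorphic function, $k\geq3$ and
$c\in\R\setminus\{0\}$. Then, outside a set of logarithmic density zero,
$$T(r,f)\leq N_{k+2}(r,1/f)+\Bigl(1+\frac1s\Bigr)
N_{NR}\Bigl(r,\frac1{f^{(k)}-c}\Bigr)+o(T(r,f)).$$
In particular $f^{(k)}-c$ has infinitely many non-real zeros if
$\delta(0,f)>0$, or if all zeros of $f$ have multiplicity at least $k+3$.
\end{cor}

Thus $(g^n)^{(k)}-c$ has infinitely many non-real zeros if $g$ is real and
transcendental, $k\geq3$ and $n\geq k+3$. Theorem~\ref{B} is the same statement
for $k=1$.

Theorem~\ref{A} does not say where the zeros of $f^{(k)}$ lie, so we cannot use
it to prove Theorem~\ref{main}. Our last result shows that they are found where
the poles are. For a disc $D=\{|z-z_0|<2\rho\}$ and $F\not\equiv0$ meromorphic
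on $\overline D$ put
$$\Theta(D,F)=n(D,F)+\min_{c\in\R}\frac1{\rho^2}\int_D\bigl|\log|F|-c\bigr|\,dA,$$
where $n(D,F)$ is the number of poles of $F$ in $D$, with multiplicity, and $dA$
is area measure.

\begin{thm}\label{local}
For $k\geq2$ and $\varepsilon>0$ there is a constant $C_\varepsilon$, depending
only on $k$ and $\varepsilon$, with the following property. Let $f$ be
meromorphic on $\overline D$, with $f^{(k)}\not\equiv0$. Let $p$ run over the
distinct poles of $f$ and $a$ over the zeros of $f^{(k)}$. Let $\varphi\geq0$
have Lipschitz constant $1/\rho$ and vanish for $|z-z_0|\geq\rho$. Then
\begin{equation}\label{loc1}
(k-1)\sum_p\varphi(p)\leq\sum_a\varphi(a)
+\varepsilon\,\Theta(D,f^{(k)})+C_\varepsilon .
\end{equation}
If $f$ is real on $D\cap\R$, then also
\begin{equation}\label{loc2}
s\sum_{p\in\overline H}\varphi(p)\leq\sum_{a\in H}\varphi(a)
+\varepsilon\,\Theta(D,f^{(k)})+C_\varepsilon .
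\end{equation}
\end{thm}

Theorem~\ref{main} follows from (\ref{loc2}), and the same argument derives
Theorem~\ref{A} from (\ref{loc1}).

The idea of approximating $f$ on small sets by its Taylor polynomials, and
treating these as moving targets, is Yamanoi's~\cite{ya}. In place of his
holomorphic motions and covering surfaces we use an elementary
$\db$-inequality. The passage to limits of normalized logarithms follows
Eremenko and Sodin~\cite{es}. Near the real axis we use the argument principle
for an auxiliary function, which we construct first.

\section{A result on pseudoanalytic functions}\label{pseudo}

Write $z=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$ and
$\db=\frac12(\partial_x+i\partial_y)$. Let $\cP$ be the space of complex
polynomials of degree less than $k$, with a fixed norm, and let $\cP_\R$ consist
of the real ones. In this section $k=2s+1$ is odd.

For $g$ holomorphic at $z\in H$ put
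$$u_g(z)=2\Re\Res_{t=z}\frac{g(t)}{((t-x)^2+y^2)^{s+1}} .$$
This is real-linear in $g$ and involves only $g(z),\dots,g^{(s)}(z)$. Writing
the residue as a contour integral and differentiating the kernel, we find that
\begin{equation}\label{pde}
\dv(y^{2s+2}\nabla u_g)=0 .
\end{equation}
If $g$ is real, then $u_g(z)$ is the divided difference of $g$ at the nodes $z$
and $\bar z$, each taken $s+1$ times. If $g$ is also holomorphic on the segment
$[\bar z,z]$, the Hermite--Genocchi formula gives
\begin{equation}\label{hg}
u_g(z)=\frac1{k!}\int_{-1}^1g^{(k)}(x+iyt)\,d\sigma(t),
\end{equation}
where $\sigma$ is a fixed even probability measure. In particular $u_g=0$ for
$g\in\cP_\R$. On the other hand, for $I\in\cP_\R$ the residue theorem gives
$$u_{iI}=y^{-k}P,\qquad
P(x,y)=\frac1\pi\int_{-\infty}^\infty\frac{I(x+yt)}{(1+t^2)^{s+1}}\,dt .$$
Here $P$ is a polynomial, and $P(x,0)$ is a positive multiple of $I(x)$.

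Fix $I$ and a rectangle $G\subset H$, with its base on $\R$, such that $P\neq0$
on $\overline G$. If $I=1$ we may also take $G=H$. With
$L=\partial_y+i\partial_x$ define
\begin{equation}\label{q}
q_g=y^{-2s}P\,L\Bigl(\frac{y^ku_g}P\Bigr)=ku_g+yLu_g-yu_g\frac{LP}P .
\end{equation}
The function $y^ku_g/P$ is a quotient of two solutions of (\ref{pde}), so
$\dv(y^{-2s}P^2\nabla(y^ku_g/P))=0$. Since $\db L=\frac i2\Delta$, this yields
\begin{equation}\label{dbq}
\db q_g=\frac sy\,\Im q_g+O(|q_g|),
\end{equation}
with a constant depending only on a bound for $|\nabla P/P|$. Note that $q_g=0$
for all $g$ in the real vector space
$$\cA_I=\cP_\R+i\R I .$$

Now let $f$ be real and meromorphic near $\overline G$, with
$f^{(k)}\not\equiv0$, and put
$$\omega=(k-1)!\,q_f/f^{(k)} .$$
By (\ref{hg}) and (\ref{q}), $\omega$ is smooth up to the real axis and equal to
$1$ there, except at zeros and poles of $f^{(k)}$. By the \emph{index} of
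$\omega$ at a point of $G$ we mean the increment of $\arg\omega/2\pi$ along a
small circle around it. At a real point we use a small semicircle in $H$. Both
are traversed counterclockwise.

\begin{lem}\label{index}
The zeros and singularities of $\omega$ in $\overline G$ are isolated. The index
is $s$ at every pole of $f$, real or not. It is at least $-j$ at a zero of
$f^{(k)}$ in $H$ of multiplicity $j$, and it is non-negative at all other
points. Near each zero or singularity $a$ we have
$|\nabla\omega/\omega|=O(1/|z-a|)$.
\end{lem}

\emph{Proof.} Away from the poles $q_f$ is real-analytic, and it does not vanish
identically. At a zero $a\in H$ of $q_f$, the lowest homogeneous term of its
Taylor series is annihilated by $\db$, because of (\ref{dbq}). So this term is
$b(z-a)^j$ with $j\geq1$. At a pole $p\in H$ of order $m$, the function $q_f$ is
asymptotic to a non-zero multiple of $f^{(s+1)}$. Hence the index of $\omega$
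there is $(m+k)-(m+s+1)=s$.

It remains to consider a real zero or pole of $f^{(k)}$, which we place at $0$.
Write $z=re^{i\theta}$. Modulo $\cP_\R$, the Laurent series of $f$ begins with a
term $bz^\lambda$, where $\lambda>k$ or $\lambda=-m<0$. The divided differences
of powers are
\begin{equation}\label{geg}
u_{z^\lambda}=r^{\lambda-k}C_{\lambda-k}(\cos\theta)\quad(\lambda\geq k),\qquad
u_{z^{-m}}=-r^{-m-k}C_{m-1}(\cos\theta),
\end{equation}
where $(1-2\xi t+t^2)^{-s-1}=\sum C_j(\xi)t^j$. The Gegenbauer polynomial $C_j$
has degree $j$ and has $j$ simple zeros in $(-1,1)$. Thus
$y^ku_{z^\lambda}=r^\lambda\gamma(\theta)$, where $\gamma$ has zeros of order
$k$ at $0$ and $\pi$, and $j$ simple zeros between them, with $j=\lambda-k$ or
$j=m-1$. We obtain $q_f=bq^*+O(r^{\lambda-k+1})$ and
$\nabla q_f=O(r^{\lambda-k-1})$, where
$$q^*=iy^{-2s}r^{\lambda-1}e^{-i\theta}(\lambda\gamma-i\gamma')$$
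is homogeneous of degree $\lambda-k$ and has no zeros in
$\overline H\setminus\{0\}$.

For $0<\theta<\pi$ the curve $\lambda\gamma-i\gamma'$ meets the imaginary axis
only at the zeros of $\gamma$, and there the derivative of its argument is
$\lambda$. At $\theta=0$ and $\theta=\pi$ its limiting direction is imaginary,
and it turns in the same sense. So its argument increases by
$(j+1)\pi\operatorname{sign}\lambda$. Hence $\arg q_f$ increases by
$(\lambda-k)\pi$ if $\lambda>k$, and by $-(m+1)\pi$ if $\lambda=-m$. In both
cases $\arg f^{(k)}$ increases by $(\lambda-k)\pi$. The index is therefore $0$
in the first case and $(k-1)/2=s$ in the second.\qed

This already settles the rational case.

\medskip
\emph{Proof of Theorem~\ref{rat}.} Consider first the derivative of odd order
$k=2s+1$. Take $I=1$ and $G=H$. The computation just made applies also to the
expansion of $f$ at $\infty$. It shows that $\arg\omega$ increases by $0$ or
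$2\pi s$ along a large semicircle. Since $\omega=1$ on $\R$, the sum of all
indices is at most $s$. By Lemma~\ref{index}, $f^{(k)}$ has at least $s(d-1)$
zeros in $H$.

For the derivative of even order $k+1=2s+2$, where now $s\geq0$, we use
$q=2\partial u_f$ and $\omega=k!\,q/f^{(k+1)}$. Again $\omega=1$ on $\R$, and
(\ref{pde}) gives $\db q=(s+1)\Im q/y$. The index at a non-real pole is $s+1$.
At a real point, or at $\infty$, write (\ref{geg}) as
$r^{\lambda-k}\gamma(\theta)$. The leading term of $q$ is a multiple of
$r^{\lambda-k-1}e^{-i\theta}((\lambda-k)\gamma-i\gamma')$. The last factor
starts and ends on the real axis and crosses the imaginary axis $j$ times, in
the sense given by the sign of $\lambda-k$. So $\arg q$ increases by
$(\lambda-k-1)\pi$ or by $-m\pi$, and $\arg\omega$ by $0$ or by $2\pi(s+1)$. As
before, $f^{(k+1)}$ has at least $(s+1)(d-1)$ zeros in $H$.\qed

\section{A result from potential theory}\label{pot}

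In this section $k\geq2$ is arbitrary and functions need not be real.

\begin{lem}\label{dbar}
Let $w$ be a smooth map from a plane domain to $\C^N$ such that
$|\db w|\leq M|w|$ and $\log|w|$ is locally integrable. Then, for smooth
$\varphi\geq0$ with compact support,
$$\int\log|w|\,\Delta\varphi\,dA\geq-2M\int(M\varphi+|\nabla\varphi|)\,dA .$$
\end{lem}

\emph{Proof.} We may assume that $w$ has no zeros, by adding a small constant
component and letting it tend to $0$. Put
$\alpha=\langle\partial w,w\rangle/|w|^2$ and
$\beta=\langle\db w,w\rangle/|w|^2$. Then
$\partial\log|w|^2=\alpha+\bar\beta$, and
$$\db\alpha-\partial\beta=\Bigl(\frac{|\partial w|^2}{|w|^2}-|\alpha|^2\Bigr)
-\Bigl(\frac{|\db w|^2}{|w|^2}-|\beta|^2\Bigr)\geq-M^2 .$$
Hence $\frac12\Delta\log|w|=\db\alpha+\overline{\partial\beta}
\geq2\Re\partial\beta-M^2$. Now integrate by parts and use $|\beta|\leq M$.\qed

Let $D$ be a disc, let $T_n\to\infty$, and let $f_n$ be meromorphic in $D$ with
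\begin{equation}\label{hyp}
n(D,f_n^{(k)})\leq T_n,\qquad\int_D\bigl|\log|f_n^{(k)}|\bigr|\,dA\leq T_n .
\end{equation}
We usually drop the index $n$, and we pass to subsequences without comment. Our
conclusions are local, so we may replace $D$ by a slightly smaller concentric
disc. We do this a bounded number of times without changing the notation.

Suppose that $g=g_n$ has $O(T)$ poles and that
$\int_D|\log|g||\,dA=O(T)$. By the Riesz decomposition we have, after shrinking
$D$,
\begin{equation}\label{riesz}
\log|g(z)|=h(z)+\sum_a\pm\log|z-a|,
\end{equation}
where the sum has $O(T)$ terms, $h$ is harmonic, and $h$ and each of its
derivatives are $O(T)$. Thus $|g^{(j)}/g|\leq C(T+\sum|z-a|^{-1})^j$, and the
concavity of the logarithm gives
\begin{equation}\label{lld}
\int_D\log^+|g^{(j)}/g|\,dA=O(\log T).
\end{equation}

This applies in particular to $g=f^{(k)}$. We may therefore assume that the
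counting measures of the zeros of $f^{(k)}$ and of the distinct poles of $f$,
divided by $T$, converge weakly to finite measures $\mu$ and $\nu$. Let $\Pi$ be
the monic polynomial whose zeros are the poles of $f'$ in $D$, with their
multiplicities. We may also assume that
\begin{equation}\label{v}
T^{-1}\log|\Pi f^{(k)}|\to v\ \text{ in }L^1(D),\qquad
\Delta v=2\pi(\mu-(k-1)\nu).
\end{equation}

The main step is the following lemma. It says that a certain \emph{minimum} of
subharmonic functions is subharmonic.

\begin{lem}\label{min}
Fix $\ell$, and let $Q_1,\dots,Q_\ell\in\cP$ depend on $n$. Suppose that
$g_j=f-Q_j$ satisfies $\int_D\log^+|g_j|\,dA=O(T)$ for each $j$. Then, along a
subsequence, $T^{-1}\log|\Pi g_j|$ converges in $L^1_{\rm loc}$ to a subharmonic
function $v_j$, and $\Delta\min_jv_j\geq0$.
\end{lem}

\emph{Proof.} The subharmonic functions $T^{-1}\log|\Pi g_j|$ are locally
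bounded above. If they tended to $-\infty$ locally uniformly, then by Cauchy's
estimates so would $T^{-1}\log|\Pi^{k+1}f^{(k)}|$, contrary to (\ref{hyp}). So a
subsequence converges in $L^1_{\rm loc}$ \cite[Theorem~3.2.12]{ho}, and
(\ref{lld}) applies to $g_j$.

We may assume that the $Q_j$ are distinct and that the polynomials
$(Q_i-Q_j)/\|Q_i-Q_j\|$ converge. Let $E$ be the finite set of zeros of their
limits. On a compact subset of $D\setminus E$ we have, for large $n$,
$$Q_i\neq Q_j,\qquad|Q_i'-Q_j'|\leq M|Q_i-Q_j|\qquad(i\neq j),$$
with $M$ independent of $n$. On this set define
$$\kappa_j=\frac{|g_j|^{-2}}{\sum_i|g_i|^{-2}},\qquad
w=\Bigl(\sum_j\kappa_jg_j',\ \kappa_1g_1,\dots,\kappa_\ell g_\ell\Bigr).$$
The $\kappa_j$ are smooth, also at the zeros of the $g_i$ and the poles of $f$.
Hence $\Pi w$ is smooth.

At a given point, not one of these zeros or poles, choose $m$ so that $|g_m|$ is
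least, and put $B=|g_m|+|g_m'|$. Then
$$|g_j'-g_m'|\leq M|g_j-g_m|\leq2M|g_j|,\qquad
\kappa_j|g_j|\leq|g_m|,\qquad\kappa_m\geq1/\ell .$$
It follows that $\sum\kappa_jg_j'=g_m'+O(|g_m|)$, so that $|w|$ is comparable
with $B$. It also follows that $|g_j'/g_j|\leq(1+2M)B/|g_m|$. Since
$$\db\kappa_j=\kappa_j\Bigl(\sum_i\kappa_i\overline{g_i'/g_i}
-\overline{g_j'/g_j}\Bigr),$$
we obtain $|g_j\db\kappa_j|=O(B)$. Because $\sum\db\kappa_j=0$, we also have
$$\db\sum_j\kappa_jg_j'=\sum_j(g_j'-g_m')\,\db\kappa_j=O(B).$$
Thus $|\db(\Pi w)|\leq M'|\Pi w|$, with $M'$ independent of $n$.

By (\ref{lld}), $T^{-1}\log|\Pi w|\to\min v_j$ in $L^1$. Apply Lemma~\ref{dbar},
divide by $T$ and let $n\to\infty$. This shows that $\Delta\min v_j\geq0$ in
$D\setminus E$. The points of $E$ are removable, since $\min v_j$ is locally
bounded above.\qed

We next replace the finitely many $Q_j$ by an arbitrary set of polynomials. Let
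$\osc(z,z')$ be the oscillation of $\log|f^{(k)}|$ on the segment $[z,z']$. A
term of the sum in (\ref{riesz}) contributes at most
$\log(1+|z-z'|/\dist(a,[z,z']))$ to it. Integrating this bound, we obtain
\begin{equation}\label{osc1}
\int_{D\cap(D-\zeta)}\osc(z,z+\zeta)\,dA(z)\leq CT|\zeta|\qquad(\zeta\in\C).
\end{equation}
Let $J_z\in\cP$ be the Taylor polynomial of $f$ at $z$ of degree less than $k$.
Since $\partial_zJ_z(t)=f^{(k)}(z)(t-z)^{k-1}/(k-1)!$, we have
\begin{equation}\label{tay}
\|J_z-J_{z'}\|\leq C|f^{(k)}(z)|\,e^{\osc(z,z')} .
\end{equation}
For a non-empty closed set $\cA\subset\cP$, which may depend on $n$, put
$$W_\cA(z)=\frac1T\log\Bigl(1+\frac{\dist(J_z,\cA)}{|f^{(k)}(z)|}\Bigr).$$

\begin{lem}\label{gen}
Suppose that $W_\cA$ is bounded in $L^1(D)$. Then a subsequence converges in
$L^1_{\rm loc}$ to a function $W$ with
\begin{equation}\label{DW}
\Delta W\geq2\pi((k-1)\nu-\mu).
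\end{equation}
\end{lem}

\emph{Proof.} Fix a small $\delta>0$, and cover a slightly smaller disc by
squares $S\subset D$ from a grid of side $\delta$. By Chebyshev's inequality we
can choose $z_S\in S$ so that each of the quantities
$$\int_S\osc(z_S,z)\,dA(z),\quad\int_D\osc(z_S,z)\,dA(z),\quad
\bigl|\log|f^{(k)}(z_S)|\bigr|,\quad TW_\cA(z_S)$$
is at most five times its mean over $z_S\in S$. For fixed $\delta$ the last
three are then $O(T)$. By (\ref{osc1}),
\begin{equation}\label{net}
\sum_S\int_S\osc(z_S,z)\,dA(z)\leq CT\delta ,
\end{equation}
with $C$ independent of $\delta$.

Let $Q_S$ be a point of $\cA$ nearest to $J_{z_S}$, and let $\cA'$ be the finite
set of the $Q_S$. Since
$\|J_z-Q_S\|\leq\dist(J_z,\cA)+2\|J_z-J_{z_S}\|$, we deduce from (\ref{tay})
that
$$0\leq W_{\cA'}(z)-W_\cA(z)\leq T^{-1}(\osc(z_S,z)+C)\qquad(z\in S).$$
So on the smaller disc $W_{\cA'}-W_\cA$ has $L^1$ norm at most $C\delta+o(1)$.

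The functions $g_S=f-Q_S$ satisfy the hypothesis of Lemma~\ref{min}, because
$$|g_S(z)|\leq C\|J_z-Q_S\|\leq
C|f^{(k)}(z_S)|\bigl(e^{\osc(z_S,z)}+e^{TW_\cA(z_S)}\bigr).$$
Moreover $|f^{(k)}(z)|+\|J_z-Q_S\|$ is comparable with
$\sum_{j=0}^k|g_S^{(j)}(z)|$. By (\ref{lld}) and (\ref{v}) we conclude that
$W_{\cA'}\to\min_Sv_S-v$ in $L^1_{\rm loc}$. This limit satisfies (\ref{DW}), by
Lemma~\ref{min} and (\ref{v}). Finally let $\delta\to0$ and use a diagonal
sequence.\qed

\section{Proof of Theorem \ref{local}}

Suppose that (\ref{loc1}) or (\ref{loc2}) fails for some $\varepsilon$ and every
choice of $C_\varepsilon$. We obtain a sequence of counterexamples for which
$T_n=\Theta(D_n,f_n^{(k)})\to\infty$. Change the variable so that $\rho=1$ and
the discs converge. For (\ref{loc2}) we use real affine changes only. This is
possible because, when $D_n$ misses $\R$, (\ref{loc2}) is trivial or follows
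from (\ref{loc1}). After multiplying $f_n$ by a positive constant we have
(\ref{hyp}) in a fixed disc containing the supports of the $\varphi_n$, and we
may assume that the $\varphi_n$ converge uniformly.

It therefore suffices to prove that in the setting of Section~\ref{pot}
\begin{equation}\label{m1}
(k-1)\nu\leq\mu,
\end{equation}
and that for real $f_n$
\begin{equation}\label{m2}
s\nu_+\leq\mu_+,\qquad s=\lfloor(k-1)/2\rfloor .
\end{equation}
Here $\nu_+$ and $\mu_+$ are the limit measures formed with the distinct poles
in $\overline H$ and with the zeros of $f^{(k)}$ in $H$. Both may charge the
real axis.

Inequality (\ref{m1}) is Lemma~\ref{gen} with $\cA=\cP$, for then $W=0$.

In proving (\ref{m2}) we may assume that $k=2s+1\geq3$. Indeed, the case $k=2$
is trivial, and for larger even $k$ we apply the case $k-1$ to $f'$. In $H$,
(\ref{m2}) follows from (\ref{m1}). Let $\tau$ be the restriction of
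$s\nu_+-\mu_+$ to $\R$. We have to show that $\tau\leq0$, and for this we may
take $D$ to be centred on $\R$.

Let $\cA\supset\cP_\R$. Then $J_x\in\cA$ for real $x$, so (\ref{tay}) gives
$W_\cA(z)\leq T^{-1}(\osc(x,z)+C)$. For $|y|<\rho$, a term of the sum in
(\ref{riesz}) contributes at most $\log(1+\rho/|x-\Re a|)$ to $\osc(x,z)$. Hence
Lemma~\ref{gen} applies, and the limit $W\geq0$ satisfies
\begin{equation}\label{trace}
\int_{D\cap\{0<y<\rho\}}W\,dA=O(\rho^2\log(1/\rho)),\qquad\rho\to0 .
\end{equation}

\begin{lem}\label{normal}
For such a limit $W$ there is a locally integrable function $\dot W\geq0$ on
$D\cap\R$ such that, for every compact interval $K\subset D\cap\R$,
\begin{equation}\label{dot}
\lim_{\rho\to0}\frac1{\rho^2}\int_0^\rho\!\!\int_K
|W(x+iy)-y\dot W(x)|\,dx\,dy=0 .
\end{equation}
For small $\eta>0$ we have
\begin{equation}\label{flux}
\int_K\dot W\,dx\leq C(K,\eta)\int_DW\,dA+2\pi\mu(\{0<y<\eta\}).
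\end{equation}
\end{lem}

\emph{Proof.} By (\ref{DW}), $\Delta W$ is a signed measure, which we may assume
to be finite. Let $\lambda$ be its restriction to $H$. The Green function
$\Gamma(z,\zeta)=\frac1{2\pi}\log|(z-\bar\zeta)/(z-\zeta)|$ satisfies
\begin{equation}\label{green}
\int_{-\infty}^\infty\Gamma(x+iy,\zeta)\,dx=\min\{y,\Im\zeta\}.
\end{equation}
Put $U(z)=\int\Gamma(z,\zeta)\,d\lambda(\zeta)$. Then $W+U$ is harmonic in
$D\cap H$. By (\ref{trace}) and (\ref{green}), the integral of its modulus over
$\{0<y<\rho\}$ is $o(\rho)$. So its odd extension is harmonic in the sense of
distributions, and $(W+U)/y$ is continuous up to the axis.

Next, $U(x+iy)/y$ converges in $L^1(dx)$ as $y\to0$. This is clear if $\lambda$
has compact support in $H$. The general case follows by approximation, since by
(\ref{green}) the norm is at most the total variation of $\lambda$. This proves
(\ref{dot}).

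Take a smooth $\varphi(z)=\phi(x)\psi(y)$ with compact support in
$D\cap\{|y|<\eta\}$ such that $0\leq\phi,\psi\leq1$, $\phi=1$ on $K$ and
$\psi=1$ near $0$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1/2]$ and
$\chi=1$ on $[1,\infty)$. Test $\Delta W$ against $\varphi(z)\chi(y/\rho)$ and
let $\rho\to0$. By (\ref{dot}) this gives
$$\int\phi\dot W\,dx=\int_HW\Delta\varphi\,dA-\int_H\varphi\,d\lambda .$$
Since $\lambda\geq-2\pi\mu$, we obtain (\ref{flux}).\qed

We now bring in the function $\omega$ of Section~\ref{pseudo}.

\begin{lem}\label{axis}
Let $I_n\in\cP_\R$ converge to $I\neq0$, and let $W$ be a limit of
$W_{\cA_{I_n}}$. Then $2\pi\tau\leq\dot W\,dx$ outside the zeros of $I$.
\end{lem}

\emph{Proof.} Let $[x_0-t,x_0+t]\subset D$ contain no zero of $I$. Choose a
rectangle $G$ over a slightly longer interval on which the polynomials $P$
formed with the $I_n$ are uniformly bounded away from zero for large $n$. Let
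$q=q_f$ and $\omega$ be formed with $f_n$ and $I_n$. Put
$$\phi(x)=\Bigl(1-\frac{(x-x_0)^2}{t^2}\Bigr)_+^2,\qquad
\varphi(z)=\phi(x)\Bigl(1-\frac y\rho\Bigr)_+^2 .$$
Since $\phi''\geq-C\phi$, we have $\Delta\varphi\geq0$ in $H$ if $\rho$ is
small. Fix such a $\rho$.

Let $\beta=\db\omega/\omega=\db q/q$. The closed form $d\arg\omega$ differs from
$*d\log|\omega|$ by a form of norm $2|\beta|$, and both $d\arg\omega$ and
$\log|\omega|$ vanish along $\R$. Apply Stokes' formula to
$\varphi\,d\arg\omega$ and Green's formula to $\log|\omega|$, in $G$ with small
discs around the zeros and singularities of $\omega$ removed. Letting these
discs shrink and using Lemma~\ref{index}, we obtain
\begin{equation}\label{jensen}
s\sum_{p\in\overline H}\varphi(p)-\sum_{a\in H}\varphi(a)\leq
\frac1{2\pi}\int_G\log^+|\omega|\,\Delta\varphi\,dA
+C\int_G|\beta||\nabla\varphi|\,dA .
\end{equation}

We claim that $\int_G|\beta|\,dA=O(\log T)$. By (\ref{dbq}) we have
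$|\beta|\leq C/y$, which deals with the part where $y\geq T^{-3}$. Let
$d=d(x)$ be the least of $1$ and the numbers $|x-\Re a|$, where $a$ runs over
the points in (\ref{riesz}) for $g=f^{(k)}$. On the segment $[\bar z,z]$ we have
$|f^{(k+1)}/f^{(k)}|\leq CT/d$. If $yT/d$ is small, then (\ref{hg}) and
(\ref{q}) show that
$$(k-1)!\,q(z)=f^{(k)}(x)\,(1+O(yT/d)).$$
As $f^{(k)}(x)$ is real, (\ref{dbq}) then gives $|\beta|\leq CT/d$. So in all
cases
$$|\beta|\leq C\min\{1/y,\,T/d\}\leq C\,T^{1/2}y^{-1/2}d^{-1/2}.$$
Since $\int d^{-1/2}dx=O(T)$, the integral of $|\beta|$ over $\{y<T^{-3}\}$ is
bounded. This proves the claim.

Next, $q_g(z)$ is real-linear in $g(z),\dots,g^{(s+1)}(z)$, with coefficients
$O(y^{-k})$, and it vanishes for $g\in\cA_{I_n}$. Since $s+1<k$, we have
$q_f(z)=q_{J_z}(z)$. Hence $|q(z)|\leq Cy^{-k}\dist(J_z,\cA_{I_n})$, so that
$$\log^+|\omega|\leq TW_{\cA_{I_n}}+k\log^+(1/y)+C .$$
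Dividing (\ref{jensen}) by $T$ and letting $n\to\infty$, we get
$$2\pi\int\varphi\,d(s\nu_+-\mu_+)\leq\int_HW\Delta\varphi\,dA .$$
Now let $\rho\to0$. By (\ref{dot}) the result is
$2\pi\int\phi\,d\tau\leq\int\phi\dot W\,dx$. Suitably normalized, the functions
$\phi$ form an approximate identity, and the lemma follows.\qed

We can now show that $\tau\leq0$. Lemma~\ref{axis} with $I_n=1$ shows that
$\tau$ has no positive atoms. So the conclusion of that lemma holds also at the
zeros of $I$.

Fix $\delta>0$, and choose squares $S$ and points $z_S$ satisfying (\ref{net}).
Choose $I_S\in\cP_\R$ of norm $1$ such that $J_{z_S}\in\cA_{I_S}$, and pass to a
subsequence along which the $I_S$ converge. Let $\cA$ be the union of the sets
$\cA_{I_S}$, and let $W_S$ and $W$ be the limits belonging to $\cA_{I_S}$ and
$\cA$. Then $W=\min_SW_S$, and so $\dot W=\min_S\dot W_S$ by (\ref{dot}).
Applying Lemma~\ref{axis} for each $S$, we find that
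$$2\pi\tau\leq\dot W\,dx .$$
On the other hand all $J_{z_S}$ lie in $\cA$. So (\ref{tay}) and (\ref{net})
give $\int W\,dA\leq C\delta$ on the disc covered by the squares. By
(\ref{flux}), the positive part of $\tau$ satisfies
$$2\pi\tau^+(K)\leq C(K,\eta)\,C\delta+2\pi\mu(\{0<y<\eta\}).$$
Let $\delta\to0$ and then $\eta\to0$. We obtain $\tau^+(K)=0$, which proves
(\ref{m2}) and the theorem.\qed

\section{Proof of Theorem \ref{main} and Corollary \ref{hayman}}

\emph{Proof of Theorem~\ref{main}.} Put $F=f^{(k)}$ and $T(r)=T(r,F)$, and
define
$$\Lambda(\varphi)=s\sum_{p\in\overline H}\varphi(p)-\sum_{a\in H}\varphi(a).$$
With $\varphi_r(z)=\log^+(r/\max\{|z|,1\})$ we have
$$2\Lambda(\varphi_r)=2s\Nb_+(r,f)-N_{NR}(r,1/F)+O(1).$$
Fix $\varepsilon>0$ and let $r<R\leq2r$, with $r$ large. The constants $C$ below
do not depend on $\varepsilon$, $r$ or $R$.

We split $\varphi_r$ into an inner and an outer part. Let
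$$\phi(z)=\min\{1,(2-2|z|)_+\},\qquad
\varphi_{\rm in}(z)=\int_1^{R/8}\phi(z/t)\,\frac{dt}t .$$
The function $\varphi_r-\varphi_{\rm in}$ is non-negative, and it is constant
for $1\leq|z|\leq R/16$. Let $\varphi_{\rm out}$ be obtained from it by using
this constant value in the unit disc as well. Then $\varphi_{\rm out}$ has
Lipschitz constant $C/R$ and vanishes for $|z|\geq r$, and
$\Lambda(\varphi_r)=\Lambda(\varphi_{\rm in})+\Lambda(\varphi_{\rm out})+O(1)$.

Let $D_t=\{|z|<2t\}$. Theorem~\ref{local} gives
$$\Lambda(\varphi_{\rm in})\leq
2\int_1^{R/8}\bigl(\varepsilon\,\Theta(D_t,F)+C_\varepsilon\bigr)\frac{dt}t .$$
By the first fundamental theorem, the mean of $|\log|F||$ over $|z|<R/2$ and the
number of zeros and poles $a$ of $F$ in this disc are $O(T(R))$. So
$\log|F|=h+\sum\pm\log|(z-a)/R|$, where $h$ is harmonic and
$|\nabla h|\leq CT(R)/R$ for $|z|\leq R/4$. It follows that
$$\Theta(D_t,F)\leq C\,T(R)\frac tR+C\sum_a\min\Bigl\{1,\frac t{|a|}\Bigr\}.$$
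Integrating, we obtain
$\Lambda(\varphi_{\rm in})\leq C\varepsilon T(R)+2C_\varepsilon\log R$.

Next cover $|z|\leq r$ by discs with centres $z_i$ and radii
$\rho_i=(R-|z_i|)/8$, where $|z_i|\leq r$, so that the doubled discs $B_i$ have
bounded overlap. Take a subordinate partition of unity $\psi_i$ with
$|\nabla\psi_i|\leq C/\rho_i$. The functions $\psi_i\varphi_{\rm out}$ have
Lipschitz constant $C/R$. The $B_i$ lie in $|z|<r'=(r+R)/2$, and on $B_i$ the
radius $\rho_i$ is comparable with $R-|z|$. Hence Theorem~\ref{local} gives
\begin{align*}
\Lambda(\varphi_{\rm out})&\leq C\sum_i\frac{\rho_i}R
\bigl(\varepsilon\,\Theta(B_i,F)+C_\varepsilon\bigr)\\
&\leq C\varepsilon\Bigl(N(R,F)+
\int_{|z|<r'}\frac{|\log|F||}{R(R-|z|)}\,dA\Bigr)
+CC_\varepsilon\int_0^{r'}\frac{dt}{R-t}.
\end{align*}
Since $F$ is transcendental, $\log r=o(T(r))$. Altogether we have, for large
$r$,
\begin{equation}\label{glob}
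\Lambda(\varphi_r)\leq C\varepsilon\bigl(T(R)+X(r)\bigr),\qquad
X(r)=\int_{R/2}^{r'}\frac{T(t)}{R-t}\,dt .
\end{equation}

It remains to choose $R$. Take a large $R_0$, and let $R_{i+1}$ be the largest
number with $R_{i+1}\leq2R_i$ and $T(R_{i+1})\leq2T(R_i)$. Then $R_i\to\infty$.
Put $\ell_i=\log(R_i/R_{i-1})$. For $R_{i-1}\leq r<R_i$, with $i$ large, take
$R=R_i$, so that $T(R)\leq2T(r)$.

The interval $[R_{i-1},r']$ contributes at most
$2\log\bigl(2(R_i-R_{i-1})/(R_i-r)\bigr)$ to $X(r)/T(r)$. An earlier interval
$[R_{j-1},R_j]$ contributes only if $R_j>R_i/2$. In that case $T$ doubles at
each step from $R_j$ to $R_i$, so the contribution is at most
$C2^{j-i}\ell_j/\ell_i$. Hence
$$\int_{R_{i-1}}^{R_i}\frac{X(r)}{T(r)}\,\frac{dr}r\leq
C\sum_{j\leq i}2^{j-i}\ell_j .$$
Summing over $i$, we see that the logarithmic means of $X(r)/T(r)$ are bounded.
Since $\varepsilon$ in (\ref{glob}) is arbitrary, it follows that
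$$\lim_{t\to\infty}\frac1{\log t}\int_{R_0}^t
\frac{\max\{\Lambda(\varphi_r),0\}}{T(r)}\,\frac{dr}r=0 .$$
Thus $\Lambda(\varphi_r)\leq o(T(r))$ outside a set of logarithmic density zero.
Finally, $T(r)=O(T(r,f))$ outside a set of finite measure, by the lemma on the
logarithmic derivative.\qed

With (\ref{loc1}) in place of (\ref{loc2}), the same proof gives
Theorem~\ref{A}.

\medskip
\emph{Proof of Corollary~\ref{hayman}.} We combine Milloux's inequality with
Rolle's theorem, which is used in a similar way in \cite[\S5]{bel}. By
\cite[Theorem~3.2]{hay} we have, outside a set of finite measure,
$$T(r,f)\leq\Nb(r,f)+N(r,1/f)+\Nb\Bigl(r,\frac1{f^{(k)}-c}\Bigr)-N_0(r)
+o(T(r,f)),$$
where $N_0$ counts the zeros of $f^{(k+1)}$ at which $f^{(k)}\neq c$.

Between two consecutive real $c$-points of $f^{(k)}$ there is a pole of $f$ or a
point counted by $N_0$. So, with an error $O(\log r)$, the distinct real
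$c$-points may be replaced by the distinct real poles and the distinct points
counted by $N_0$. The poles then contribute $2\Nb_+(r,f)$ in all. A zero of $f$
of multiplicity $m>k+2$ contributes at most $m-(m-k-1)+1=k+2$. Therefore
$$T(r,f)\leq2\Nb_+(r,f)+N_{k+2}(r,1/f)
+N_{NR}\Bigl(r,\frac1{f^{(k)}-c}\Bigr)+o(T(r,f)).$$
Now apply Theorem~\ref{main} to $f(z)-cz^k/k!$. Under either hypothesis in the
last assertion we have $N_{k+2}(r,1/f)\leq\theta\,T(r,f)$ for some $\theta<1$
and all large $r$, so this assertion follows as well.\qed

\section{Examples}\label{ex}

\noindent
1. Let $f(z)=\tan z$. The $k$th derivative of $\tanh x$ is $p_k(\tanh x)$, where
$p_1(t)=1-t^2$ and $p_{k+1}=(1-t^2)p_k'$. By Rolle's theorem $p_k$ has $k-1$
simple zeros in $(-1,1)$, besides $\pm1$. One of them is $0$ exactly when $k$ is
even. So in each period $f$ has one pole and $f^{(k)}$ has exactly
$2\lfloor(k-1)/2\rfloor$ non-real zeros. The constant in Theorem~\ref{main} is
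therefore sharp for every $k$, and Corollary~\ref{gold} fails for $k=2$.

\medskip\noindent
2. For small $\eta>0$ let
$$f(z)=\frac{\sin z}{\cosh\eta+\cos z}.$$
In each period $f$ has two poles, $\pi\pm i\eta$, and $f^{(k)}$ has at most $2k$
zeros. As $\eta\to0$, the function $\eta^{k+1}f^{(k)}(\pi+\eta\zeta)$ tends to a
non-zero multiple of $(\zeta-i)^{-k-1}+(\zeta+i)^{-k-1}$, which has $k+1$ simple
real zeros. So $f^{(k)}$ has $k+1$ real zeros near $\pi$, and for even $k$ a
further one at $0$. This leaves at most $2\lfloor(k-1)/2\rfloor$ non-real zeros
per period. Thus equality holds in Theorem~\ref{main} for a function without
real poles, and $\Nb_+$ cannot be replaced by $\Nb$.

\medskip\noindent
3. Let $f(z)=\sum_{j=1}^d1/(z-p_j)$ with distinct real $p_j$. Then $f^{(k)}$ has
$(k+1)(d-1)$ zeros. For even $k$ there is a real one between any two consecutive
poles, so Theorem~\ref{rat} is sharp. For odd $k$ equality holds for
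$f(z)=1/z-2/(z-1)$.

\medskip\noindent
4. The following construction is similar to one in~\cite{la14}. By
interpolation there is a real entire function $g$ such that, for every integer
$n$,
$$\frac{e^{g(z)}}{\sin^{k+1}z}=\frac{\pm1}{(z-n\pi)^{k+1}}+O(1),
\qquad z\to n\pi .$$
The left side is then the $k$th derivative of a real meromorphic function $f$
with a pole at every $n\pi$, and $f^{(k)}$ has no zeros at all. So the error
term in Theorem~\ref{main} cannot be replaced by $O(\log r)$. We have not
determined its true size, and the theorem gives no information when
$\Nb(r,f)=o(T(r,f))$.

\end{document}
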